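\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\MTh}{MTh}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\conv}{conv}
\newcommand{\mSH}{\mathrm{mSH}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\mSm}{\mathrm{mSm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\one}{\mathbf{1}}
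\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ulM}{\underline{\mathrm{M}}}

\begin{document}
\title[A wild Hasse--Arf theorem]{A wild Hasse--Arf theorem in motivic homotopy theory with ramification filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koizumi, Miyazaki and Saito showed that the motive of a modulus pair does not change when a multiplicity of the modulus moves inside $(0,1]$.
We treat all positive rational multiplicities, without transfers, over any quasi-compact and quasi-separated base and with any connective coefficients.
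The motive is always independent of the multiplicities if and only if the base and the coefficients have no residue characteristic in common.
In characteristic $p$, the local obstruction to lowering a multiplicity $s>1$ has exponent exactly $p^{\lceil\log_p s\rceil}$.
Over any base, the motive depends only on the round-up of the modulus after tensoring with the reduced motive of $(\PP^1,a[\infty])$ for $a>1$ close to $1$, and we find the optimal range of $a$.
The proofs rest on a decomposition of toric motives along the lattice rays of a polytope.
We also construct the Gysin sequence without assuming that the base is normal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The motivic homotopy theory of Morel and Voevodsky \cite{MV} contracts the affine line, and so it does not record how badly a cohomology class ramifies at infinity.
Koizumi, Miyazaki and Saito \cite{KMS} introduced a refinement which does.
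They attach a motive $\M(X,D)$ to a smooth $S$-scheme $X$ with a simple normal crossing divisor $D$ having positive rational multiplicities.
A cohomology class of $\M(X,D)$ should be thought of as a class on $X-|D|$ whose ramification is bounded by $D$.

Their main structural result \cite[Theorem 1.1]{KMS} consists of the smooth blow-up excision, the tame Hasse--Arf theorem and the Gysin sequence.
The last two come with restrictions.
The Gysin sequence is obtained for normal $S$.
The tame Hasse--Arf theorem says that $\M(X,D)$ is unchanged when a multiplicity moves inside $(0,1]$.
It is silent about multiplicities greater than $1$, which are the ones that measure wild ramification.
The aim of this paper is to lift both restrictions.

\subsection{Overview of the results}

Let $S$ be a qcqs scheme and $\Lambda$ a connective commutative ring spectrum, for example the sphere spectrum $\mathbb{S}$.
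We work in the $S^1$-stable category $\mSH_{S^1}(S,\Lambda)$ of \cite{KMS}.
Let $\cX=(X,D)$ be a log-smooth $\Q$-modulus pair over $S$, and let $Z\subset X$ be a smooth divisor transversal to $|D|$.
For rational numbers $0<r\leq s$, put
\[
 C_{r,s}(\cX,Z)=\cofib\bigl(\M(X,D+sZ)\to \M(X,D+rZ)\bigr).
\]
The basic example comes from the pairs $\bcube^a=(\PP^1,a[\infty])$, for which we write
\[
 \cW^a=\M(\bcube^a)/\M(\{0\}),\qquad C_{r,s}=\cofib(\cW^s\to\cW^r).
\]
The tame Hasse--Arf theorem is the vanishing of $C_{r,s}(\cX,Z)$ for $s\leq 1$.
Our main theorem covers all the remaining values.
We say that an integer \emph{kills} an object if it annihilates its identity morphism.

\begin{theorem}[Wild Hasse--Arf theorem]\label{main}
Let $0<r<s$ be rational numbers with $s>1$.
\begin{enumerate}
\item \textup{(Vanishing)} The following conditions are equivalent:
\begin{enumerate}
\item $\M(X,D+sZ)\to\M(X,D+rZ)$ is an equivalence for every $(\cX,Z)$;
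\item $C_{r,s}=0$;
\item $S\times_{\Spec\Z}\Spec\pi_0\Lambda=\varnothing$.
\end{enumerate}
\item \textup{(Torsion and divisibility)} Let $n\geq 2$.
If $n$ is a unit on $S$, then $n$ acts invertibly on $C_{r,s}(\cX,Z)$.
If $n=0$ on $S$, then a power of $n$ kills $C_{r,s}(\cX,Z)$. More precisely,
\[
 \nu(n,s)=n\prod_{p\mid n}p^{\lceil\log_p s\rceil-1}
\]
kills $C_{r,s}$, and it kills $C_{r,s}(\cX,Z)$ Zariski locally on $X$.
\item \textup{(Exact exponent)} If $S$ is a non-empty $\mathbb{F}_p$-scheme and $\Lambda$ is $\mathbb{S}$ or $\Z$, then the identity of $C_{r,s}$ has order exactly $p^{\lceil\log_p s\rceil}$.
\item \textup{(Integrality)} Let $a>1$ be rational.
If $a(\lceil s\rceil-1)\leq r$, then $\cW^a\otimes C_{r,s}(\cX,Z)=0$ for every $(\cX,Z)$.
If $a(\lceil s\rceil-1)>r$, then $\cW^a\otimes C_{r,s}\neq 0$ unless the conditions in \textup{(1)} hold.
\end{enumerate}
\end{theorem}

A number $a>1$ with $a(\lceil s\rceil-1)\leq r$ exists precisely when $\lceil r\rceil=\lceil s\rceil$.
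So part (4) is a statement about integrality of breaks, like the classical Hasse--Arf theorem.
It has the following consequence.

\begin{corollary}\label{cor:breaks}
Let $(X,D)$ be a log-smooth $\Q$-modulus pair over $S$.
\begin{enumerate}
\item For $a>1$ close to $1$, the morphism $\cW^a\otimes\M(X,\lceil D\rceil)\to\cW^a\otimes\M(X,D)$ is an equivalence.
\item Let $E$ be a ring in the homotopy category of $\mSH_{S^1}(S,\Lambda)$.
Suppose that for each rational $a>1$ there is a class $x\colon\M(\bcube^a)\to E$ with $x(0)=0$ and $x(1)=1$.
Then $F(X,D)\simeq F(X,\lceil D\rceil)$ for every $E$-module $F$.
\end{enumerate}
\end{corollary}

The second restriction can be removed by a short direct argument.

\begin{theorem}[Gysin sequence]\label{GS}
Let $S$ be any qcqs scheme, $\cX=(X,D)$ a log-smooth $\Q$-modulus pair over $S$, and $Z\subset X$ a smooth closed subscheme transversal to $|D|$.
Let $q\colon\Bl_ZX\to X$ be the blow-up and $E$ its exceptional divisor.
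Let $\cN_ZX$ be the normal bundle, with the modulus pulled back from $D|_Z$.
Then there is a canonical cofiber sequence
\[
 \M(\Bl_ZX,q^*D+E)\to\M(\cX)\to\MTh(\cN_ZX).
\]
\end{theorem}

\subsection{Relation with other theories and earlier work}

For normal $S$, a localization functor $t_!$ to the logarithmic motivic homotopy category of Binda--Park--{\O}stv{\ae}r \cite{BPO} is constructed in \cite[\S4]{KMS}.
Theorem \ref{main} tells us when this functor loses no information.

\begin{corollary}\label{cor:log}
Let $S$ be normal.
Then $t_!\colon\mSH_{S^1}(S,\Lambda)\to\logSH_{S^1}(S,\Lambda)$ is an equivalence if and only if $S\times_{\Spec\Z}\Spec\pi_0\Lambda=\varnothing$.
\end{corollary}

In particular, inverting the Tate circle gives $\mSH(S)[1/p]\simeq\logSH(S)[1/p]$ for normal $\mathbb{F}_p$-schemes $S$.
Park \cite{Par} has recently identified $\logSH(S)$ with the category of Nisnevich motivic spectra of Annala--Hoyois--Iwasa.

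The closest earlier results concern motives \emph{with transfers over a field}.
Matsumoto proved that integral multiplicities can be discarded with $\Z[1/p]$-coefficients over a perfect field of characteristic $p$ \cite{Mat1}, and with finite coefficients in characteristic $0$ \cite{Mat2}.
Torsion and divisibility statements of the same type are due to Binda--Cao--Kai--Sugiyama \cite{BCKS} for reciprocity sheaves and to Miyazaki \cite{Miy} for higher Chow groups with modulus.
Their prototype is Weibel's theorem on $NK$-groups \cite{Wei}.
Koizumi--Miyazaki \cite{KM} proved a Hasse--Arf theorem for the zeroth Suslin homology of curves with modulus, and used it to obtain the big Witt vectors from the pairs $\bcube^a$.
For the related question of how invertible integers act on the motive of the affine line, see Burghardt \cite{Bur} for $\PP^1$-spectra and Chen \cite{Che} for logarithmic motives.

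The arguments for modulus pairs just mentioned use algebraic cycles or finite correspondences, such as the transpose of $x\mapsto x^n$.
These are not available in $\mSH_{S^1}(S,\Lambda)$, where there are no transfers and $\PP^1$ is not inverted.

\subsection{Motives of toric modulus pairs}

Our substitute for transfers is the following computation.
Put $\cG=(\PP^1,[0]+[\infty])$.

\begin{theorem}\label{toric-intro}
Let $X$ be the toric $S$-scheme of a smooth complete fan of dimension $d\geq 1$.
Let $D$ be an effective nef torus-invariant $\Q$-divisor whose support is the whole boundary, and let $P$ be its polytope.
For a primitive character $m$, put $a(m)=\max\{a\mid am\in P\}$.
Then for small $\varepsilon>0$,
\[
 \fib\bigl(\M(X,D)\to\M(X,\varepsilon D)\bigr)\simeq\bigoplus_m\cW^{a(m)}\otimes\M(\cG)^{\otimes(d-1)},
\]
where $m$ runs over the primitive lattice points in the interior of $P$.
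\end{theorem}

The shape of this formula is modelled on Davis's decomposition of the $K$-theory of Laurent polynomial rings \cite{Dav}.
We prove it by cutting $P$ into thin simplices.
For a rectangle, it is a K\"unneth formula for $\cW^a\otimes\cW^b$, which gives the integrality in Theorem \ref{main}.
For a standard simplex, it controls the failure of additivity of the map $(x_1,\dots,x_n)\mapsto x_1+\dots+x_n$ on motives.
Counting orbits of the cyclic group then gives the exponent $\nu(n,s)$, much as in the necklace description of Witt vectors by Metropolis--Rota \cite{MR}.
The lower bounds come from the cohomology theories of \cite{KMS}, rescaled by the dilation operation considered there.

\subsection*{Notation and conventions}

We use the definitions of \cite[\S2]{KMS}.
Thus $\mSm_S$ is the category of log-smooth $\Q$-modulus pairs. A morphism $f\colon(X,D)\to(Y,E)$ satisfies $D\geq f^*E$, and $(X,D)\otimes(Y,E)=(X\times Y,\pr_1^*D+\pr_2^*E)$.
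An \emph{SNC blow-up} is the blow-up of a smooth center contained in $|D|$ and having normal crossings with it, endowed with the pullback of $D$.
The category $\mSH_{S^1}(S,\Lambda)$ consists of the Nisnevich sheaves of $\Lambda$-modules on $\mSm_S$ which invert SNC blow-ups and the projections $\cX\otimes\bcube\to\cX$, where $\bcube=\bcube^1$.
It is stable and presentably symmetric monoidal, with unit $\one$, and $\M$ is symmetric monoidal.

We use the tame Hasse--Arf theorem \cite[\S3.3]{KMS}, which holds over any qcqs base.
It shows that $\cW^a=0$ for $0<a\leq1$, and we set $\cW^0=0$.
All multiplicities are rational.
Equalities between morphisms of motives are meant in the homotopy category.
The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $v^+=v\vee0$.

\section{Excision and the Gysin sequence}

In this section we reduce the study of $C_{r,s}(\cX,Z)$ to that of $C_{r,s}$, and we prove Theorem \ref{GS}.

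\subsection{Local models}

\begin{definition}
A \emph{transversal pair} $(\cX,Z)$ consists of $\cX=(X,D)\in\mSm_S$ and a smooth closed subscheme $Z\subset X$ transversal to $|D|$.
With the notation of Theorem \ref{GS}, put
\[
 \M_Z(\cX)=\cofib\bigl(\M(\Bl_ZX,q^*D+E)\to\M(\cX)\bigr).
\]
A morphism $u\colon(\cX',Z')\to(\cX,Z)$ is \emph{excisive} if $u$ is \'etale, $D'=u^*D$, and $Z'=u^{-1}(Z)$ maps isomorphically to $Z$.
\end{definition}

The object $\M_Z(\cX)$ is functorial for morphisms $u$ with $u^{-1}(Z)=Z'$ as schemes.
By definition \cite[\S5.1]{KMS}, the Thom space is $\MTh(\cN_ZX)=\M_Z(\cN_ZX)$.

\begin{lemma}\label{lem:excision}
An excisive morphism induces an equivalence on $\M_Z(\cX)$, and also on $C_{r,s}(\cX,Z)$ if $Z$ is a divisor.
\end{lemma}

\begin{proof}
Each object is the cofiber of a morphism between two motives under $\M(X-Z,D|_{X-Z})$.
The quotients of these two motives by $\M(X-Z,D|_{X-Z})$ are preserved by Nisnevich descent, because $u$ induces isomorphisms over $Z$ and over $E$.
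\end{proof}

We recall the local structure of transversal pairs from \cite[\S2.1]{KMS}, which follows \cite{KS}.
Zariski locally on $X$, there are excisive morphisms
\begin{equation}\label{eq:chart}
 (\cX,Z)\leftarrow(\cX',Z)\to\bigl(\cZ\otimes(\A^c,\varnothing),Z\times\{0\}\bigr),\qquad \cZ=(Z,D|_Z).
\end{equation}
If $X$ admits such a diagram, then so does each quasi-compact open subscheme, by shrinking $X'$.

\begin{lemma}\label{lem:local}
Let $Z$ be a divisor.
Zariski locally on $X$, we have $C_{r,s}(\cX,Z)\simeq\M(\cZ)\otimes C_{r,s}$.
In general, $C_{r,s}(\cX,Z)$ is a finite colimit of objects of the form $\M(\cY)\otimes C_{r,s}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:excision} to \eqref{eq:chart} and to the open immersion $\A^1\to\PP^1$, $x\mapsto1/x$.
The second assertion follows by descent for a finite open cover.
\end{proof}

\begin{lemma}\label{lem:MV}
Let $D,D'$ be moduli on $X$ supported on a common relative simple normal crossing divisor.
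Suppose that Zariski locally on $X$ we have $D\leq D'$ or $D'\leq D$.
Then the following square is coCartesian:
\[
\xymatrix@R=16pt{
\M(X,D\vee D')\ar[r]\ar[d]&\M(X,D)\ar[d]\\
\M(X,D')\ar[r]&\M(X,D\wedge D').}
\]
\end{lemma}

\begin{proof}
By Zariski descent we may assume that $D$ and $D'$ are comparable.
Then two parallel arrows are identities.
\end{proof}

For $a\geq0$, put $\cG^a=(\PP^1,[0]+(a\vee1)[\infty])$.
Apply Lemma \ref{lem:MV} to $(a\vee1)[\infty]$ and $[0]+[\infty]$.
Since $\M(\bcube)=\one$, we find that the two natural morphisms give an equivalence
\begin{equation}\label{eq:split}
 \M(\cG^a)\xrightarrow{\ \sim\ }\M(\cG)\oplus\cW^a.
\end{equation}

\subsection{Gysin sequence}

As in \cite{MV,Mat1,KMS}, we deform to the normal bundle.
We treat the local model by an elementary transformation over $\infty$.
This avoids the comparison with logarithmic motives, which is where \cite{KMS} needs normality.

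\begin{proof}[Proof of Theorem \ref{GS}]
Let $Y$ be the complement of the strict transform of $X\times\{0\}$ in $\Bl_{Z\times\{0\}}(X\times\PP^1)$.
Let $\cY$ be $Y$ with the modulus pulled back from $\cX\otimes\bcube$.
Then $(\cY,Z\times\PP^1)$ is a transversal pair, and the inclusions of its fibers over $1$ and $0$ give
\[
 \M_Z(\cX)\xrightarrow{i_1}\M_{Z\times\PP^1}(\cY)\xleftarrow{i_0}\MTh(\cN_ZX).
\]
It suffices to show that $i_0$ and $i_1$ are equivalences.
The construction commutes with \'etale base change on $X$ and with tensoring by a modulus pair.
By Zariski descent, Lemma \ref{lem:excision} and \eqref{eq:chart}, we may assume that $\cX=(\A^c,\varnothing)$ and $Z=\{0\}$.
The case $c=0$ is cube-invariance, so let $c\geq1$.

Write $x=(x_1,\dots,x_c)$ for the coordinates on $X$ and $t$ for the coordinate on $\PP^1$.
Then $Y$ is the vector bundle $\cO(-1)^{\oplus c}$ on $\PP^1$, with fiber coordinates $x$ over $\{t\neq0\}$ and $y=x/t$ over $\{t\neq\infty\}$.
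By excision we may replace $Y$ by its projective completion $\overline Y$, with the fiber $\overline Y_\infty$ as modulus.
We check that the fiber inclusions induce equivalences on both motives in the definition of $\M_{Z\times\PP^1}$.

The blow-up of $\overline Y$ along the zero section, with the exceptional divisor added to the modulus, is a Zariski locally trivial $\bcube$-bundle over the projectivization $(\PP^{c-1},\varnothing)\otimes\bcube$ of $\cY$.
Hence its motive, and the motives of its fibers over $0$ and $1$, all map to $\M(\PP^{c-1},\varnothing)$ by equivalences.

For $\overline Y$ itself, use the homogeneous coordinates $[y:z]$ to identify it with $\PP^c\times\PP^1$ over $\{t\neq\infty\}$.
Near $t=\infty$, put $\tau=1/t$ and use homogeneous coordinates $[x:z']$ on $\overline Y$.
The identification reads
\[
 [x:z']=[y:\tau z],\qquad [y:z]=[\tau x:z'].
\]
Over $\Z$, the closure of its graph is therefore the blow-up of $\PP^c\times\PP^1$ along $\{y=0,\ \tau=0\}$, and also the blow-up of $\overline Y$ along $\{z'=\tau=0\}$.
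Both centers are coordinate subschemes of the fiber over $\infty$.
After base change to $S$, we get a common SNC blow-up of $(\overline Y,\overline Y_\infty)$ and $(\PP^c,\varnothing)\otimes\bcube$ which leaves the fibers over $0$ and $1$ unchanged.
Cube-invariance finishes the proof.
\end{proof}

\section{Motives of toric modulus pairs}\label{sec:toric}

In this section we prove Theorem \ref{toric-intro}, in a form which allows arbitrary polytopes containing the origin.

\subsection{Gauges}

Let $N$ be a lattice with dual lattice $L$.
For a smooth complete fan $\Sigma$ in $N_\R$, let $X_\Sigma$ be the toric $S$-scheme with character lattice $L$.
Let $D_v$ be the divisor attached to the primitive generator $v$ of a ray.
We choose signs so that the character $x^m$ has a \emph{pole} of order $\langle m,v\rangle$ along $D_v$.
For $N=\Z$, this means that $D_1=[\infty]$ and $D_{-1}=[0]$.
All schemes and morphisms in this section are defined over $\Z$, where identities between morphisms can be checked on a dense open subscheme.

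\begin{definition}
Let $\phi\colon N_\R\to\R_{\geq0}$ be a function.
A smooth complete fan $\Sigma$ is \emph{adapted} to $\phi$ if $\phi$ is given by a rational linear form on each cone.
In this case we put
\[
 \cX(\Sigma,\phi)=\Bigl(X_\Sigma,\sum_v\phi(v)D_v\Bigr).
\]
We call $\phi$ a \emph{gauge} if it has an adapted fan and does not vanish identically on any two-dimensional cone.
A gauge is \emph{positive} if it vanishes only at $0$.
\end{definition}

A lattice map $f$ which sends cones of $\Sigma$ into cones of $\Sigma'$ and satisfies $\phi\geq\phi'\circ f$ induces a morphism $\cX(\Sigma,\phi)\to\cX(\Sigma',\phi')$.
The star subdivision at a two-dimensional cone on which $\phi$ is not identically zero induces an SNC blow-up.

We say that a function \emph{changes sign} on a cone if it takes both positive and negative values there.
The next lemma goes back to De Concini--Procesi \cite{DP}.
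We include the proof because we need to know where the centers are.

\begin{lemma}\label{lem:DP}
Let $\lambda_1,\dots,\lambda_k$ be real functions given by rational linear forms on each cone of a smooth complete fan $\Sigma$.
There is a finite sequence of star subdivisions, each at a two-dimensional cone on which some $\lambda_i$ changes sign, after which no $\lambda_i$ changes sign on any cone.
\end{lemma}

\begin{proof}
We may treat one function $\lambda$ at a time and assume that $\lambda(N)\subset\Z$.
Call a two-dimensional cone with generators $v,v'$ bad if $\lambda(v)>0>\lambda(v')$, and call $\lambda(v)-\lambda(v')$ its weight.
We must remove all bad cones.
Subdivide a bad cone of maximal weight.
A new two-dimensional cone has generators $v+v'$ and $w$, where $v,v',w$ lie in a common cone of the old fan.
If $\lambda(v+v')>0>\lambda(w)$, then $v,w$ generated a bad cone of strictly larger weight.
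If $\lambda(w)>0>\lambda(v+v')$, the same holds for $w,v'$.
So each step lowers the maximal weight or the number of cones attaining it.
\end{proof}

\begin{lemma}\label{lem:refine}
Let $\phi$ be a gauge, and let $\Sigma'$ and $\Sigma$ be adapted fans such that $\Sigma'$ refines $\Sigma$.
Then $\M(\cX(\Sigma',\phi))\to\M(\cX(\Sigma,\phi))$ is an equivalence.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:DP} to $\Sigma$ and the linear forms defining the maximal cones of $\Sigma'$.
We get a refinement $\Sigma''$ of $\Sigma'$ such that $\cX(\Sigma'',\phi)\to\cX(\Sigma,\phi)$ is a composite of SNC blow-ups.
In the same way, we get a refinement $\Sigma'''$ of $\Sigma''$ such that $\cX(\Sigma''',\phi)\to\cX(\Sigma',\phi)$ is a composite of SNC blow-ups.
The claim follows from the two-out-of-six property.
\end{proof}

The adapted fans form a cofiltered set, and we put $\M(\phi)=\lim_\Sigma\M(\cX(\Sigma,\phi))$ for a gauge $\phi$.
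Any adapted fan computes this object.
It is functorial for lattice maps $f$ with $\phi\geq\phi'\circ f$, because the pro-object $\{\cX(\Sigma,\phi)\}_\Sigma$ of $\mSm_S$ is.
Given two gauges $\phi,\phi'$ on $N_\R$, choose a fan adapted to both on whose cones $\phi-\phi'$ does not change sign.
Lemma \ref{lem:MV} then gives a cofiber sequence
\begin{equation}\label{eq:MV}
 \M(\phi\vee\phi')\to\M(\phi)\oplus\M(\phi')\to\M(\phi\wedge\phi').
\end{equation}

\subsection{Sum and maximum of moduli}

For $b,c\geq0$, let $\chi_{b,c}(v)=bv\vee(-cv)$ be the gauge on $\R$ corresponding to $(\PP^1,b[\infty]+c[0])$.
Let $\psi$ be a positive gauge on $N'_\R$, and view both as functions on $N'_\R\oplus\R$.
Then $\M(\psi+\chi_{b,c})=\M(\psi)\otimes\M(\chi_{b,c})$.
In the tame range, the sum may be replaced by the maximum.

\begin{proposition}\label{prop:max}
If $b,c\leq1$, then $\M(\psi+\chi_{b,c})\to\M(\psi\vee\chi_{b,c})$ is an equivalence.
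\end{proposition}

\begin{proof}
We have $\chi_{b,0}\vee\chi_{0,c}=\chi_{b,c}$ and $\chi_{b,0}\wedge\chi_{0,c}=0$.
The operations $\psi+(-)$ and $\psi\vee(-)$ commute with $\vee$ and $\wedge$, and they agree on $0$.
By \eqref{eq:MV} and symmetry, we may assume that $c=0$ and $b>0$.

Put $\phi(u,v)=\psi(u)\vee bv$ and $e=(0,-1)$.
Choose a fan $\Sigma$ which is adapted to $\phi$ and refines a product fan adapted to $\psi+\chi_{b,0}$.
Both functions vanish exactly on the ray through $e$, which belongs to $\Sigma$.
On a cone containing $e$, both are invariant under adding positive multiples of $e$, and hence both equal $\psi(u)$.
Therefore both moduli induce the same modulus pair $\cD_\Sigma$ on the divisor $D_e$, and $\cD_\Sigma$ is a toric pair with gauge $\psi$.
We obtain morphisms
\[
 \M(\psi)=\M(\cD_\Sigma)\to\M(\psi+\chi_{b,0})\to\M(\phi).
\]
The first is the zero section of $\M(\psi)\otimes\M(\bcube^b)$, so it is an equivalence.
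It remains to show that the inclusion $i\colon\cD_\Sigma\to\cX:=\cX(\Sigma,\phi)$ induces an equivalence.

The pair $\cX\otimes\bcube$ is toric, with function $\Phi(u,v,w)=\phi(u,v)+w^+$.
The zero set of $\Phi$ is the cone $\tau=\{u=0,\ v\leq0,\ w\leq0\}$.
Let $h(u,v,w)=(u,v+w)$.
Since $b\leq1$, we have $\Phi\geq\phi\circ h$.
Apply Lemma \ref{lem:DP} to the fan of $\cX\otimes\bcube$ and the forms $\lambda\circ h$, where $\lambda$ runs over the linear forms defining the maximal cones of $\Sigma$.
On $\tau$ these forms are multiples of $v+w$, so they do not change sign there.
We thus obtain a composite of SNC blow-ups $\pi\colon\cY\to\cX\otimes\bcube$ and a morphism $h\colon\cY\to\cX$.
If $T'$ denotes the torus of $N'$, then on the interiors $h$ is
\[
 T'\times\A^1\times\A^1\to T'\times\A^1,\qquad(y,z,t)\mapsto(y,tz).
\]

Let $T=T'\times\mathbb{G}_m$.
In the toric scheme underlying $\cY$, the subscheme $T\times\{1\}$ is a subtorus, and $T\times\{0\}$ is the dense orbit of a toric divisor.
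Hence there is a smooth refinement $\Sigma'$ of $\Sigma$ such that the two embeddings of $T$ extend to morphisms $\iota_1,\iota_0$ on $X_{\Sigma'}$.
Let $\beta\colon\cX':=\cX(\Sigma',\phi)\to\cX$ be the refinement morphism.
Then $\pi\iota_\nu=(\beta,\nu)$ for $\nu=0,1$.
Since the modulus of $\cY$ is pulled back along $\pi$, the $\iota_\nu$ are morphisms $\cX'\to\cY$.
By blow-up invariance and cube-invariance, $\M(\iota_0)=\M(\iota_1)$.

We have $h\iota_1=\beta$.
We also have $h\iota_0=iq$, where $q\colon\cX'\to\cD_\Sigma$ extends $(y,z)\mapsto y$.
So $\M(i)\M(q)=\M(\beta)$ is an equivalence by Lemma \ref{lem:refine}.
The restriction of $q$ to $\cD_{\Sigma'}$ is the refinement morphism $\cD_{\Sigma'}\to\cD_\Sigma$, which also induces an equivalence by Lemma \ref{lem:refine}.
Thus $\M(q)$ has a left and a right inverse, and $\M(i)$ is an equivalence.
\end{proof}

\subsection{Ray decomposition}

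Let $L$ have rank $d\geq1$.
By a \emph{polytope} we mean a convex polytope $P\subset L_\R$ with rational vertices which contains $0$.
It need not have dimension $d$.
Its support function is $h_P(v)=\max_{m\in P}\langle m,v\rangle$.

\begin{definition}
The \emph{motive} of a polytope $P$ and its \emph{wild part} are
\[
 \M(P)=\mathop{\mathrm{colim}}_\gamma\M(h_P\vee\gamma),\qquad
 \cW(P)=\fib\bigl(\M(P)\to\M(O)\bigr).
\]
Here $\gamma$ runs over the positive gauges in decreasing order, and $O=\{0\}\subset L_\R$.
\end{definition}

The multiples $\varepsilon\gamma$ of a single positive gauge are cofinal.
In particular, $\M(P)=\M(h_P)$ if $0$ is an interior point of $P$.
A lattice map $L'\to L$ sending $P'$ into $P$ induces morphisms $\M(P)\to\M(P')$ and $\cW(P)\to\cW(P')$.
Also, if $\Sigma$ is adapted to a function $\phi\leq h_P$, not necessarily a gauge, we have a morphism $\M(P)\to\M(\cX(\Sigma,\phi))$.
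All these morphisms come from morphisms of ind-pro-objects of $\mSm_S$ which are determined by the lattice maps.
So they are coherently compatible with composition.

For a primitive vector $m\in L$, let $P_m=P\cap\R_{\geq0}m$.
This is the segment from $0$ to $a_P(m)m$ for some rational number $a_P(m)\geq0$.

\begin{theorem}[Ray decomposition]\label{RD}
For every polytope $P$, the inclusions $P_m\subset P$ induce an equivalence
\begin{equation}\label{eq:RD}
 \cW(P)\to\prod_{m\text{ primitive}}\cW(P_m).
\end{equation}
Moreover, a basis of $L$ containing $m$ determines an equivalence
\begin{equation}\label{eq:ray}
 \cW(P_m)\simeq\cW^{a_P(m)}\otimes\M(\cG)^{\otimes(d-1)},
\end{equation}
natural for inclusions of polytopes.
In particular, only the finitely many $m$ with $a_P(m)>1$ contribute to \eqref{eq:RD}.
\end{theorem}

We say that $(\mathrm{RD})_P$ holds if \eqref{eq:RD} is an equivalence.

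\begin{lemma}\label{lem:thin}
Let $m_1,\dots,m_d$ be a basis of $L$.
Let $P=\conv(0,a_1m_1,\dots,a_dm_d)$, where $a_1\geq0$ and $a_2,\dots,a_d\in[0,1]$.
Let $Q$ be the box $\sum_i[-1,a_i\vee1]\,m_i$.
Then the morphism
\[
 \M(\cG^{a_1})\otimes\M(\cG)^{\otimes(d-1)}=\M(Q)\to\M(P)
\]
is an equivalence.
Consequently, \eqref{eq:ray} holds.
\end{lemma}

\begin{proof}
Write $v_i=\langle m_i,v\rangle$ and $\gamma(v)=\max_i|v_i|$.
For $0<\varepsilon\leq1$, put $\chi_i(v)=\chi_{a_i\vee\varepsilon,\varepsilon}(v_i)$, so that $h_P\vee\varepsilon\gamma=\chi_1\vee\dots\vee\chi_d$.
Consider
\[
 \M(h_Q)\to\M(\chi_1+\dots+\chi_d)\to\M(\chi_1\vee\dots\vee\chi_d).
\]
The first morphism is an equivalence by the tame Hasse--Arf theorem.
The second is one by Proposition \ref{prop:max}, applied to $\psi=\chi_1\vee\dots\vee\chi_{k-1}$ and $\chi_k$ for $k=2,\dots,d$.
Letting $\varepsilon\to0$ gives the first assertion.
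Applying it to $P_m$ and to $O$, and using \eqref{eq:split}, we get \eqref{eq:ray}.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $v_0\in N$, and put $P^\pm=\{m\in P\mid\pm\langle m,v_0\rangle\geq0\}$ and $P^0=P^+\cap P^-$.
If $(\mathrm{RD})$ holds for $P^+$, $P^-$ and $P^0$, then $(\mathrm{RD})_P$ holds.
\end{lemma}

\begin{proof}
Clearly $h_P=h_{P^+}\vee h_{P^-}$.
We also have $h_{P^0}=h_{P^+}\wedge h_{P^-}$, because the segment joining a point of $P^+$ to a point of $P^-$ meets $P^0$.
These identities persist after taking the maximum with $\gamma$.
By \eqref{eq:MV}, the functor $\cW(-)$ sends the square formed by $P,P^+,P^-,P^0$ to a coCartesian square.
The same is true of the functor $\cW((-)_m)$ for each $m$.
Indeed, if $\langle m,v_0\rangle\geq0$, then $P_m=P^+_m$ and $P^-_m=P^0_m$, and the other case is symmetric.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $m_1,\dots,m_k$ be part of a basis of $L$, and let $w_1,\dots,w_k\in\Q_{>0}$.
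Then $(\mathrm{RD})_P$ holds for the simplex
\[
 P=\Bigl\{\sum_ic_im_i\Bigm|c_i\geq0,\ \sum_ic_iw_i\leq1\Bigr\}.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial.
Suppose first that $w_i\geq1$ for all $i\geq2$.
By Lemma \ref{lem:thin}, the morphism $\cW(P)\to\cW(P_{m_1})$ is an equivalence.
Any other primitive vector $m$ either has $a_P(m)=0$, or is a sum $\sum c_im_i$ with $c_i\in\Z_{\geq0}$ and $c_i\geq1$ for some $i\geq2$.
In both cases $a_P(m)\leq1$, so $\cW(P_m)=0$.
Thus $(\mathrm{RD})_P$ holds.

In general, fix a common denominator $q$ of the $w_i$ and use induction on the integer $q\sum_i(1-w_i)^+$.
By the first case, we may assume after reordering that $w_1,w_2<1$.
Cut $P$ by the hyperplane $c_1=c_2$.
The three pieces are simplices of the same type, with the new generator $m_1+m_2$.
In them, the pair $(w_1,w_2)$ is replaced by $(w_1,w_1+w_2)$, by $(w_1+w_2,w_2)$, and by the single number $w_1+w_2$.
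The integer drops in each case, so Lemma \ref{lem:cut} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RD}]
Call a smooth complete fan in $L_\R$ \emph{good} if $(\mathrm{RD})_{P\cap\sigma}$ holds for all its cones $\sigma$.
It suffices to show that the fan of orthants of some basis is good, since we can then apply Lemma \ref{lem:cut} to the coordinate hyperplanes one after another.

A star subdivision at a two-dimensional cone either keeps a given cone or cuts it by a hyperplane into two new cones.
By Lemma \ref{lem:cut}, a fan is good as soon as one of its iterated star subdivisions of this kind is good.

Write $P$ as the set of $m$ with $\langle m,u_i\rangle\leq1$ and $\langle m,u'_j\rangle\leq0$, for finitely many $u_i,u'_j\in N_\Q$, where we include $0$ among the $u_i$.
Apply Lemma \ref{lem:DP} in $L_\R$ to the fan of orthants and the forms $u_i-u_{i'}$ and $u'_j$.
Let $\sigma$ be a cone of the resulting fan.
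The inequalities $u'_j\leq0$ cut out a face of $\sigma$, and on this face one of the $u_i$ dominates the others.
Since $P$ is bounded, $P\cap\sigma$ is a simplex as in Lemma \ref{lem:simplex}.
So this fan is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric-intro}]
Since $D$ is nef, its gauge is $h_P$, and this gauge is positive.
Hence $\M(P)=\M(X,D)$.
By the tame Hasse--Arf theorem, $\M(O)\simeq\M(X,\varepsilon D)$ once all multiplicities of $\varepsilon D$ are at most $1$.
Finally, $a_P(m)>1$ means that $m$ is an interior point of $P$.
Now apply Theorem \ref{RD}.
\end{proof}

\section{Wild Hasse--Arf theorem}

In this section we apply Theorem \ref{RD} to a rectangle and to a standard simplex.

\subsection{K\"unneth formula}

\begin{proposition}\label{prop:Kunneth}
There is an equivalence, natural in $a,b\geq1$,
\[
 \cW^a\otimes\cW^b\simeq\bigoplus_{\substack{i,j\geq1\\ \gcd(i,j)=1}}\cW^{(a/i)\wedge(b/j)}\otimes\M(\cG).
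\]
\end{proposition}

\begin{proof}
Let $Q^{a,b}=[-1,a]\times[-1,b]$, so that $\M(Q^{a,b})=\M(\cG^a)\otimes\M(\cG^b)$.
Consider the square of polytopes $Q^{a,b},Q^{1,b},Q^{a,1},Q^{1,1}$.
By \eqref{eq:split}, its image under $\M$ has total fiber $\cW^a\otimes\cW^b$.
Its image under $\cW$ has the same total fiber, which we compute ray by ray using Theorem \ref{RD}.
Let $m=(i,j)$ be primitive.
If $i\leq0$, then $Q^{a,b}_m$ does not depend on $a$, so $m$ contributes nothing.
The same holds if $j\leq0$.
If $i,j\geq1$, then $a_Q(m)\leq1$ for the three smaller boxes $Q$, and $a_{Q^{a,b}}(m)=(a/i)\wedge(b/j)$.
\end{proof}

Taking cofibers, we obtain for $a\geq1$ and $1\leq r\leq s$
\begin{equation}\label{eq:KunnethC}
 \cW^a\otimes C_{r,s}\simeq\bigoplus_{\substack{i,j\geq1\\ \gcd(i,j)=1}}C_{(a/i)\wedge(r/j),\,(a/i)\wedge(s/j)}\otimes\M(\cG).
\end{equation}

\begin{corollary}\label{cor:integral}
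Let $1\leq r<s$ and $a>1$.
\begin{enumerate}
\item $C_{r,s}$ is a retract of $\cW^s\otimes C_{r,s}$.
\item If $a(\lceil s\rceil-1)\leq r$, then $\cW^a\otimes C_{r,s}=0$.
\item If $a(\lceil s\rceil-1)>r$, then $\cW^a\otimes C_{r,s}$ has a retract $C_{r',s'}$ with $0<r'<s'$ and $s'>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that $\one$ is a retract of $\M(\cG)$.
For (1), take $a=s$ and $(i,j)=(1,1)$ in \eqref{eq:KunnethC}.
In (2), a summand with $j\geq s$ vanishes because both indices are at most $1$.
If $j<s$, then $j\leq\lceil s\rceil-1$, so $a\leq r/j$ and both indices equal $a/i$.
For (3), take $i=1$ and $j=\lceil s\rceil-1$.
The indices are then $r'=r/j$ and $s'=a\wedge(s/j)$.
\end{proof}

\subsection{Torsion and divisibility}

In this subsection we fix an integer $n\geq2$ which is either zero or a unit on $S$.
Our goal is the following.

\begin{theorem}\label{thm:torsion}
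Let $s>1$.
If $n$ is a unit on $S$, then $n$ acts invertibly on $\cW^s$.
If $n=0$ on $S$, then $\nu(n,s)$ kills $\cW^s$.
\end{theorem}

If $c\in\cO(S)$ is a unit, then $x\mapsto cx$ is an automorphism of $\bcube^s$.
If $c=0$, we read it as the constant map $0$.
We write $[c]$ for this morphism and for the induced endomorphism of $\cW^s$.
Thus $[0]=0$ on $\cW^s$.
We will compare $[n]$ with $n$ times the identity.
For $m\in\Z_{\geq0}^n$, let $|m|$ be the sum of the coordinates.
The group $G=\Z/n$ acts by permuting the coordinates cyclically.

\begin{proposition}\label{prop:necklace}
Let $s>1$, and let $\Pi$ be the finite set of primitive $m\in\Z_{\geq0}^n$ with $2\leq|m|<s$.
In $\End(\cW^s)$ we have
\[
 [n]=n+\sum_{m\in\Pi}\theta_m,
\]
where $\theta_m$ factors through $\cW^{s/|m|}\otimes\M(\cG)^{\otimes(n-1)}$, and $\theta_{gm}=\theta_m$ for all $g\in G$.
\end{proposition}

We first set up the notation.
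Let $\cP=(\PP^n,sH)$, where $H=\{X_0=0\}$, and put $x_i=X_i/X_0$.
Let $\lambda$ be one of the linear forms $x_1,\dots,x_n$ and $x_1+\dots+x_n$.
The scheme
\[
 B_\lambda=\{Y_1X_0=Y_0\lambda(X_1,\dots,X_n)\}\subset\PP^n\times\PP^1
\]
is the blow-up of $\PP^n$ along a hyperplane of $H$, so it defines an SNC blow-up of $\cP$.
The function $Y_1/Y_0$ defines a morphism from this pair to $\bcube^s$, because its polar divisor is the strict transform of $H$.
We obtain $\langle\lambda\rangle\colon\M(\cP)\to\M(\bcube^s)\to\cW^s$.
Put
\[
 \Psi=\langle x_1+\dots+x_n\rangle-\sum_{i=1}^n\langle x_i\rangle\colon\M(\cP)\to\cW^s.
\]
This morphism is $G$-invariant.

Let $P=\conv(0,se_1,\dots,se_n)\subset\R^n$.
Then $\cP$ is the toric pair given by the fan of $\PP^n$ and the function $h_P=s\max_iv_i^+$.
So we have a $G$-invariant composite
\[
 \psi\colon\cW(P)\to\M(P)\to\M(\cP)\xrightarrow{\Psi}\cW^s.
\]
The sum map $\Z^n\to\Z$ sends $P$ onto $I=[0,s]$, and it corresponds to the diagonal of the torus.
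By Lemma \ref{lem:thin} and \eqref{eq:split}, the composite $\cW(I)\to\M(I)\to\M(\bcube^s)\to\cW^s$ is an equivalence.
We therefore get a $G$-invariant morphism
\[
 \Delta\colon\cW^s\simeq\cW(I)\to\cW(P).
\]
Finally, for $w=e_1$ or $w=(1,\dots,1)$, let $l_w\colon\bcube^s\to\cP$ be the line $x\mapsto xw$.

\begin{lemma}\label{lem:lines}
We have $\Psi\circ l_{e_1}=0$ and $\psi\circ\Delta=[n]-n$.
\end{lemma}

\begin{proof}
In each case $\lambda(w)$ is zero or a unit, and $(l_w,[\lambda(w)])$ lifts $l_w$ to $B_\lambda$.
Hence $\langle\lambda\rangle\circ l_w$ is the projection $\M(\bcube^s)\to\cW^s$ followed by $[\lambda(w)]$.
For $w=e_1$ this gives the first equality.
For $w=(1,\dots,1)$ it gives the second, since the composite $\M(I)\to\M(P)\to\M(\cP)$ agrees with $\M(I)\to\M(\bcube^s)$ followed by $l_w$.
\end{proof}

Let $\pr_m\colon\cW(P)\to\cW(P_m)$ denote the components of \eqref{eq:RD}.

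\begin{lemma}\label{lem:axis}
There is a morphism $j\colon\cW(P_{e_1})\to\cW(P)$ such that
\[
 \pr_{e_1}\circ j=\id,\qquad\pr_{e_i}\circ j=0\quad(i\geq2),\qquad\psi\circ j=0.
\]
\end{lemma}

\begin{proof}
Let $\sigma\colon\M(\cG)\to\M(\cG^s)$ and $\iota\colon\cW^s\to\M(\cG^s)$ be the inclusions of the summands in \eqref{eq:split}.
Consider
\[
 j'\colon\cW(P_{e_1})\simeq\cW^s\otimes\M(\cG)^{\otimes(n-1)}\xrightarrow{\iota\otimes\sigma^{\otimes(n-1)}}\M(\cG^s)^{\otimes n}=\M([-1,s]^n)\to\M(P).
\]
By Lemma \ref{lem:thin}, the morphism $\M([-1,s]^n)\to\M(P_{e_i})$ is the tensor product of the identity in the $i$-th factor and the projections $\M(\cG^s)\to\M(\cG)$ in the other factors.
So the composite of $j'$ with $\M(P)\to\M(P_{e_i})$ is zero for $i\geq2$, and it is the canonical morphism $\cW(P_{e_1})\to\M(P_{e_1})$ for $i=1$.
In particular $j'$ becomes zero in $\M(O)$, and we can choose a lift $j$ to $\cW(P)$.
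The morphisms $\cW(P_{e_i})\to\M(P_{e_i})$ are split injective by \eqref{eq:split}.
This proves the first two equalities.

For the last one, it suffices by Lemma \ref{lem:lines} to show that the composite of $j'$ with $\M(P)\to\M(\cP)$ factors through $l_{e_1}$.
The pair $(\bcube^s)^{\otimes n}$ is toric, with function $s\sum_iv_i^+\geq h_P$.
Apply Lemma \ref{lem:DP} to its fan and the functions $v_i^+-v_k^+$.
The resulting fan refines that of $\PP^n$.
None of these functions changes sign on $\{v_2,\dots,v_n\leq0\}$, a region which contains the zero set of $\sum_iv_i^+$.
We thus get morphisms
\[
 (\bcube^s)^{\otimes n}\leftarrow\cY\to\cP,
\]
where the left one is a composite of SNC blow-ups and an isomorphism over $\PP^1\times\A^{n-1}$.
Hence the induced morphism $\kappa\colon\M(\bcube^s)^{\otimes n}\to\M(\cP)$ restricts to $l_{e_1}$ on the axis $\bcube^s\times\{0\}^{n-1}$.

The composite $\M(\cG^s)^{\otimes n}\to\M(P)\to\M(\cP)$ is the natural morphism to $\M(\bcube^s)^{\otimes n}$ followed by $\kappa$, since all these morphisms are induced by the identity of the lattice.
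By the definition of $\sigma$, the composite $\M(\cG)\xrightarrow{\sigma}\M(\cG^s)\to\M(\bcube^s)$ is zero in $\cW^s$, so it factors through $\M(\{0\})$.
This gives the required factorization through the axis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necklace}]
We have $a_P(m)=s/|m|$ if $m\in\Z_{\geq0}^n$, and $a_P(m)=0$ otherwise.
By Theorem \ref{RD}, the object $\cW(P)$ is the direct sum of the $\cW(P_m)$ for $m\in\{e_1,\dots,e_n\}\cup\Pi$.
Let $\epsilon_m\in\End(\cW(P))$ be the corresponding idempotents.
The naturality of \eqref{eq:RD} gives $g\epsilon_mg^{-1}=\epsilon_{gm}$ for $g\in G$.

Put $J=j\circ\pr_{e_1}$.
By Lemma \ref{lem:axis}, we have $\epsilon_{e_1}J=\epsilon_{e_1}$, $\epsilon_{e_i}J=0$ for $i\geq2$, and $\psi J=0$.
Define
\[
 \Delta'=\Delta-\sum_{g\in G}gJ\Delta.
\]
Then $\Delta'$ is $G$-invariant, and $\psi\Delta'=\psi\Delta=[n]-n$ by Lemma \ref{lem:lines}.
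Since $G$ permutes the $e_i$ simply transitively,
\[
 \epsilon_{e_1}\Delta'=\epsilon_{e_1}\Delta-\sum_gg\,\epsilon_{g^{-1}e_1}J\Delta=0.
\]
By invariance, $\epsilon_{e_i}\Delta'=0$ for all $i$.
So the endomorphisms $\theta_m=\psi\epsilon_m\Delta'$, for $m\in\Pi$, add up to $[n]-n$.
They factor as required by \eqref{eq:ray}.
Finally, $\theta_{gm}=\psi g\epsilon_mg^{-1}\Delta'=\theta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We use induction on $\lceil s\rceil$.
For $m\in\Pi$, the number $s'=s/|m|$ satisfies $s'>1$ and $\lceil s'\rceil<\lceil s\rceil$.
For $s\leq2$ the set $\Pi$ is empty.

Suppose that $n$ is a unit on $S$.
Each $\theta_m$ factors through an object on which $n$ is invertible, so it is divisible by $n$ in $\End(\cW^s)$.
By Proposition \ref{prop:necklace}, the automorphism $[n]$ is divisible by $n$.
Hence $n$ is invertible on $\cW^s$.

Suppose that $n=0$ on $S$.
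Then $-n=\sum_{m\in\Pi}\theta_m$.
Let $m\in\Pi$ have a stabilizer of order $\delta$ in $G$, so that its orbit contributes $(n/\delta)\theta_m$ to this sum.
The stabilizer acts freely on the set of coordinates, so $\delta$ divides $|m|$ and $\delta s'\leq s$.
For every prime $p$, this gives
\[
 \lceil\log_ps'\rceil+\operatorname{ord}_p(\delta)\leq\lceil\log_ps\rceil.
\]
Since $\delta$ divides $n$, it follows that $\nu(n,s')$ divides $\nu(n,s)/\delta$.
By induction, $\nu(n,s')\theta_m=0$.
So the contribution of each orbit is annihilated by the integer $\nu(n,s)/n$.
Therefore $\nu(n,s)$ is zero in $\End(\cW^s)$.
\end{proof}

\section{Optimality}

In this section we prove the lower bounds and complete the proofs of the results in the introduction.

\subsection{Hodge and Witt vector cohomology}

We use two cohomology theories with modulus, due to Kelly--Miyazaki \cite{KeM} and Koizumi \cite{Koi}.
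The following facts are recalled in \cite[\S7 and \S9.6]{KMS}.
Let $k$ be a perfect field.
The sheaf
\[
 \ulM\cO(X,D)=\Gamma(X,\cO_X(\lceil D\rceil-|D|))
\]
on $\mSm_k$ has cube-invariant and blow-up invariant Nisnevich cohomology.
If $k$ has characteristic $p>0$, the same is true of the sheaf of Witt vectors
\[
 \ulM\mathrm{W}_e(X,D)=\bigl\{(f_0,\dots,f_{e-1})\in\mathrm{W}_e(X-|D|)\bigm|f_i^{p^{e-1-i}}\in\ulM\cO(X,D)\text{ for all }i\bigr\}.
\]
Note that $\ulM\cO(\bcube^a)$ consists of the polynomials of degree less than $a$.

Let $F$ be one of these sheaves, and suppose that it is a sheaf of $\pi_0\Lambda$-modules.
Given $\Spec k\to S$ and a rational number $0<c\leq1$, put
\[
 F^c(X,D)=\mathrm{R}\Gamma\bigl((X_k,cD_k),F\bigr)\qquad\text{for }(X,D)\in\mSm_S.
\]
Base change and rescaling preserve Nisnevich squares and SNC blow-ups, and $\M(\bcube^c)\simeq\one$.
So $F^c$ is an object of $\mSH_{S^1}(S,\Lambda)$.
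The cofiber sequence defining $C_{r,s}$ gives an injection
\begin{equation}\label{eq:detect}
 F(\bcube^{cs})/F(\bcube^{cr})\hookrightarrow\Hom(C_{r,s}[-1],F^c).
\end{equation}

\begin{proposition}\label{prop:lower}
Let $1\leq r<s$.
\begin{enumerate}
\item If $S\times_{\Spec\Z}\Spec\pi_0\Lambda\neq\varnothing$, then $C_{r,s}\neq0$.
\item If $S$ has a point of characteristic $p$ and $\Lambda$ is $\mathbb{S}$ or $\Z$, then $p^{\lceil\log_ps\rceil-1}$ does not kill $C_{r,s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose an algebraically closed field $k$ with a morphism $\Spec k\to S$ and a ring map $\pi_0\Lambda\to k$.
Take $F=\ulM\cO$ and $c=1/r$.
Then $cr=1<cs$, so the coordinate $x$ is non-zero in the source of \eqref{eq:detect}.

(2) Choose a geometric point of $S$ of characteristic $p$.
Put $e=\lceil\log_ps\rceil$ and $c=1\wedge(p^{e-1}/r)$, so that $cr\leq p^{e-1}<cs$.
Take $F=\ulM\mathrm{W}_e$.
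Then $(x,0,\dots,0)$ lies in $F(\bcube^{cs})$, while
\[
 p^{e-1}(x,0,\dots,0)=(0,\dots,0,x^{p^{e-1}})
\]
does not lie in $F(\bcube^{cr})$.
We conclude by \eqref{eq:detect}.
\end{proof}

\subsection{Proofs of the main results}

\begin{lemma}\label{lem:disjoint}
Let $T$ and $T'$ be non-empty quasi-compact schemes with $T\times_{\Spec\Z}T'=\varnothing$.
Then some integer $n\geq2$ is zero on one of them and a unit on the other.
\end{lemma}

\begin{proof}
The images of $T$ and $T'$ in $\Spec\Z$ are disjoint.
So one of them, say $T$, has no point of characteristic $0$.
By quasi-compactness, the ring $\cO(T)$ has characteristic $n\geq2$.
A prime factor of $n$ is not a unit on $T$, so it lies in the image of $T$.
It is therefore a unit on $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r<1$, we may replace $r$ by $1$.
This changes neither the cofibers, by the tame Hasse--Arf theorem, nor the truth of the inequalities in (4).
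So let $r\geq1$.

By Corollary \ref{cor:integral}(1), an integer which kills $\cW^s$ kills $C_{r,s}$, and an integer which is invertible on $\cW^s$ is invertible on $C_{r,s}$.
Invertibility of $n$, and being killed by a power of $n$, are both preserved by finite colimits.
So (2) follows from Theorem \ref{thm:torsion} and Lemma \ref{lem:local}.
Part (3) follows from (2) and Proposition \ref{prop:lower}(2), since $\nu(p,s)=p^{\lceil\log_ps\rceil}$.

In (1), the implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is Proposition \ref{prop:lower}(1).
Assume (c).
We may suppose that $S\neq\varnothing$ and $\Lambda\neq0$, and we choose $n$ as in Lemma \ref{lem:disjoint}.
If $n$ is zero on $S$ and a unit in $\pi_0\Lambda$, then $n$ is nilpotent on $C_{r,s}(\cX,Z)$ by (2), and invertible by $\Lambda$-linearity.
In the other case, $n$ is invertible on it by (2), and zero by $\Lambda$-linearity.
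Either way (a) holds.

The first assertion of (4) follows from Corollary \ref{cor:integral}(2) and Lemma \ref{lem:local}.
The second follows from Corollary \ref{cor:integral}(3) and part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:breaks}]
Let $C$ be the cofiber of $\M(X,\lceil D\rceil)\to\M(X,D)$.
The divisor $D$ has finitely many multiplicities.
Choose $a>1$ with $a(\lceil r\rceil-1)\leq r$ for each of them.
Zariski locally, we can round up one component at a time.
Theorem \ref{main}(4), the tame Hasse--Arf theorem and descent then give $\cW^a\otimes C=0$.
This proves (1).

In (2), the class $x$ shows that the unit $\one\to E$ factors through $\cW^a$.
Any morphism $C[i]\to F$ factors through $C[i]\to E\otimes C[i]$, and hence through $\cW^a\otimes C[i]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
By \cite[\S4.2]{KMS}, the functor $t_!$ has a fully faithful right adjoint $t^*$ which preserves colimits.
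The unit of the adjunction at $\M(X,D)$ is the morphism $\M(X,D)\to\mathop{\mathrm{colim}}_{\varepsilon\to0}\M(X,\varepsilon D)$.
If $S\times_{\Spec\Z}\Spec\pi_0\Lambda=\varnothing$, this is an equivalence by Theorem \ref{main}(1) and the tame Hasse--Arf theorem, applied locally to one component at a time.
The objects $\M(X,D)$ generate under colimits and shifts, so $t_!$ is an equivalence.
Conversely, $t_!\M(X,D)$ depends only on $(X,|D|)$, so $t_!C_{1,2}=0$.
If $t_!$ is an equivalence, then $C_{1,2}=0$, and Theorem \ref{main}(1) applies.
\end{proof}

\begin{remark}
The criterion in Theorem \ref{main}(1) concerns all pairs at once.
For a particular pair the cofiber may vanish for global reasons.
Let $B$ be the blow-up of $\PP^1\times\PP^1$ at $(\infty,\infty)$, with exceptional divisor $E$, and let $D$ be the strict transform of the boundary.
Then $\M(B,D+2E)\simeq\M(\bcube)^{\otimes2}$ and $\M(B,D+E)\simeq\M(B,\frac12D+E)\simeq\M(\bcube^{1/2})^{\otimes2}$.
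So $C_{1,2}((B,D),E)=0$ over every base.
\end{remark}

\begin{remark}
Two refinements of Theorem \ref{main}(2) are left open.
We have shown that $\nu(n,s)$ is optimal for prime $n$, but not that it is optimal over $\Z/p^k$ for $k\geq2$.
We also do not know whether $\nu(n,s)$ itself, rather than a power of it, kills $C_{r,s}(\cX,Z)$ globally on $X$.
\end{remark}

\begin{thebibliography}{BCKS}

\bibitem[BCKS]{BCKS} F. Binda, J. Cao, W. Kai and R. Sugiyama, \emph{Torsion and divisibility for reciprocity sheaves and $0$-cycles with modulus}, arXiv:1503.02161.

\bibitem[BP\O]{BPO} F. Binda, D. Park and P. A. {\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem[Bur]{Bur} V. Burghardt, \emph{Loyalty of the affine line in motivic homotopy theory}, arXiv:2610.11802.

\bibitem[Che]{Che} X. Chen, \emph{Logarithmic Suslin rigidity and comparisons of logarithmic motives}, arXiv:2611.39983.

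\bibitem[Dav]{Dav} J. F. Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, preprint, 2008.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties II: Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

\bibitem[KeM]{KeM} S. Kelly and H. Miyazaki, \emph{Hodge cohomology with a ramification filtration, I}, Math. Z. \textbf{305} (2023).

\bibitem[KS]{KS} S. Kelly and S. Saito, \emph{Smooth blowup square for motives with modulus}, Bull. Pol. Acad. Sci. Math. \textbf{69} (2021).

\bibitem[Koi]{Koi} J. Koizumi, \emph{Blow-up invariance of cohomology theories with modulus}, Adv. Math. \textbf{458} (2024).

\bibitem[KM]{KM} J. Koizumi and H. Miyazaki, \emph{A motivic construction of the de Rham--Witt complex}, arXiv:2301.05846.

\bibitem[KMS]{KMS} J. Koizumi, H. Miyazaki and S. Saito, \emph{Motivic homotopy theory with ramification filtrations}, arXiv:2504.02223.

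\bibitem[Mat1]{Mat1} K. Matsumoto, \emph{Gysin triangles in the category of motifs with modulus}, arXiv:1812.10890.

\bibitem[Mat2]{Mat2} K. Matsumoto, \emph{Voevodsky motives and motives with modulus with finite coefficients in characteristic zero}, arXiv:2609.36714.

\bibitem[MR]{MR} N. Metropolis and G.-C. Rota, \emph{Witt vectors and the algebra of necklaces}, Adv. Math. \textbf{50} (1983), 95--125.

\bibitem[Miy]{Miy} H. Miyazaki, \emph{Cube invariance of higher Chow groups with modulus}, arXiv:1604.06155.

\bibitem[MV]{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Par]{Par} D. Park, \emph{Motivic spectra are logarithmic}, arXiv:2612.15717.

\bibitem[Wei]{Wei} C. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. \textbf{854}, Springer, 1981, 466--493.

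\end{thebibliography}

\end{document}
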